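# Complete molecular bases for bosons and fermions in the lowest Landau level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rotating polygonal molecules, multiplied by a power of one multipolar vibration, have been proposed on numerical grounds as a basis of the translationally invariant states in the lowest Landau level. We settle this completeness problem for every particle number $N$ and both statistics. The least number of vibrational factors that gives completeness at all angular momenta $L$ is exactly $\lceil N/2\rceil-1$. One factor therefore suffices if and only if $N\le4$. When the vibrations are excited in the frame of the molecule instead, every ring isomer by itself yields an explicit basis, for all $N$ and $L$. For the Coulomb interaction we also prove that truncation at $K$ phonons gives the low-lying energies with error at most $CL^{-3/2}e^{-cK}$, with constants independent of $L$. This last result assumes nondegenerate classical minima, a property established for $N\le7$.

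## I. INTRODUCTION

### A. Motivation

Much of the theory of interacting particles in the lowest Landau level (LLL) rests on trial wave functions. Some describe liquids [1]. Others describe molecules whose particles sit on rotating concentric polygons [2]. The molecular functions remain in use for quantum dots [3] and have recently been applied to many-body scars [4].

Yannouleas and Landman [5] extended the molecular picture to the full spectrum. They introduced rovibrational molecular (RVM) functions $\Phi\,Q_\lambda^m$, where $\Phi$ is a rotating molecule and $Q_\lambda$ is a multipolar vibration. From calculations with $N\le5$ and $L\le30$, they concluded that these functions span the translationally invariant (TI) subspace and converge rapidly. A sequel applied the scheme near filling $1/3$, allowing products of a few vibrational factors [6]. To our knowledge, neither completeness nor a convergence rate has been proved beyond three particles.

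Algebraic bases of the TI subspace are known. They include products of centered elementary symmetric polynomials [7] or power sums [8], and the recent fusion and fission bases [9]. None is attached to a molecular geometry. Normal modes of a rotating molecule have been used as a harmonic approximation at large $L$ [10]. Rigorous semiclassical expansions near nondegenerate wells exist for nonsingular potentials [11]. These works do not provide an exact molecular basis at finite $L$.

We obtain three results, each valid for scalar bosons and spin-polarized fermions.

1. **A basis for every isomer (Theorem 1).** Symmetrized normal-mode excitations of any one ring isomer, subject to one inequality per ring, form a basis for all $N$ and $L$.
2. **The exact range of the RVM ansatz (Theorem 2).** The completeness claim of Ref. [5] holds for $N\le4$ and fails for every $N\ge5$. We find the least number of vibrational factors that repairs it, and a basis attaining that number.
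3. **Convergence uniform in $L$ (Theorem 3).** At fixed $N$, for nondegenerate classical minima, a low-lying Coulomb state is obtained to accuracy $\eta$ with $O(\log^{N-2}(1/\eta))$ molecular functions, whatever the value of $L$. Exact diagonalization in the TI subspace uses of order $L^{N-2}$ functions.

### B. The translationally invariant subspace

Throughout, $N\ge3$. We omit the Gaussian factor and regard LLL states as polynomials in $z_1,\dots,z_N$, with

$$\langle f,g\rangle=\pi^{-N}\int \bar f g\,e^{-\sum_i|z_i|^2}\,d^{2N}z .$$

Distinct monomials in any unitary system of coordinates are orthogonal.

Put $\epsilon=0$ for bosons and $\epsilon=1$ for fermions, and let $\mathcal S$ be the orthogonal projector onto symmetric or antisymmetric polynomials. With $z_c$ the center of mass, define

$$x_i=z_i-z_c,\qquad Q_\lambda=\sum_i x_i^\lambda,\qquad \Delta=\prod_{i<j}(z_i-z_j),\qquad L_0=\epsilon\,\frac{N(N-1)}2 .$$

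Let $e_k$ be the elementary symmetric polynomials of the $x_i$. The TI states form the space [7,8]

$$\mathcal T=\Delta^\epsilon\,\mathbb C[e_2,\dots,e_N]=\Delta^\epsilon\,\mathbb C[Q_2,\dots,Q_N],\tag{1}$$

where each set of generators is algebraically independent.

Write $\mathcal T_L$ for the part of degree $L$. Its dimension $D(L)$ is the number of partitions of $L-L_0$ into parts $2,\dots,N$. At fixed $N$, the standard asymptotic formula for such partitions gives

$$D(L)\sim\frac{L^{N-2}}{N!\,(N-2)!}\qquad(L\to\infty).\tag{2}$$

### C. Plan of the paper

Section II constructs the molecular functions, proves the two completeness theorems and states the convergence theorem. Section III treats three, four and five particles. Section IV discusses the results. The Appendix proves the convergence theorem.

## II. MOLECULAR TRIAL FUNCTIONS

### A. Ring coordinates and purely rotational functions

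An *isomer* is a list $(n_1,\dots,n_r)$ of positive integers with sum $N$ and $n_r\ge2$. Rings are numbered from the inside out, and the single ring is written $(N)$.

Label the particles of ring $q$ by $z_{qj}$, $0\le j<n_q$. Put $\omega_q=e^{2\pi i/n_q}$ and $M_q=n_{q+1}+\dots+n_r$. Let $Z_q$, $Z_{>q}$ and $Z_{\ge q}$ be the centroids of the particles on the indicated rings. Define

$$
\begin{aligned}
b_{q1}&=\sqrt{\frac{n_qM_q}{n_q+M_q}}\;(Z_q-Z_{>q}), && q<r,\\
b_{q\lambda}&=\frac1{\sqrt{n_q}}\sum_j\omega_q^{(\lambda-1)j}z_{qj}, && 2\le\lambda\le n_q .
\end{aligned}\tag{3}
$$

These are Jacobi coordinates for the ring centers and Fourier coordinates within each ring. There is no coordinate $b_{r1}$. The $N-1$ forms (3) are TI, and together with $\sqrt N z_c$ they form a unitary coordinate system.

Set $u_q=b_{qn_q}$. For $n_q\ge2$, this coordinate specifies the radius and orientation of the polygon. The other coordinates displace or deform it. For a one-particle ring, $u_q=b_{q1}$ is its displacement.

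A product of displaced LLL Gaussians on concentric polygons with complex radii $R_q$ has analytic part $\exp(\sum_q\sqrt{n_q}\,\bar R_qu_q)$. Projecting each ring onto angular momentum $L_q$ and imposing the statistics gives the rotating boson or electron molecule of Refs. [2,5]:

$$\Phi=\mathcal S\prod_q u_q^{L_q}.\tag{4}$$

Here a one-particle ring lies at the center and has $L_q=0$.

A cyclic shift of ring $q$ multiplies $u_q$ by $\omega_q$ and has sign $(-1)^{n_q-1}$. Hence $\Phi$ vanishes unless

$$L_q\equiv\epsilon\,n_q(n_q-1)/2\pmod{n_q}.\tag{5}$$

This is the known rule for magic angular momenta.

### B. Rovibrational functions: a basis for every isomer

We now excite the coordinates (3) before applying $\mathcal S$. For each ring choose an integer $k_q$ and phonon numbers $m_{q\lambda}\ge0$, $1\le\lambda<n_q$, with $m_{r1}=0$. Put

$$
\begin{aligned}
\mu_q&=\sum_{\lambda<n_q}m_{q\lambda},\qquad L_q=L_q^0+n_qk_q+\sum_{\lambda<n_q}\lambda\,m_{q\lambda},\\
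L_q^0&=\epsilon\left[\tfrac12n_q(n_q-1)+n_q(n_1+\dots+n_{q-1})\right].
\end{aligned}\tag{6}
$$

Note that $\sum_qL_q^0=L_0$. Call the labels *admissible* if

$$k_1\ge0,\qquad k_{q+1}\ge k_q+\mu_q\quad(1\le q<r).\tag{7}$$

Define

$$\Psi_{k,m}=\mathcal S B_{k,m},\qquad B_{k,m}=\prod_q u_q^{L_q-\mu_q}\prod_{\lambda<n_q}b_{q\lambda}^{m_{q\lambda}}.\tag{8}$$

When no ring is displaced or deformed, this is a rotating molecule (4).

**Theorem 1.** *For every $N$, every $L$, either statistics and any one isomer, the functions $\Psi_{k,m}$ with admissible labels and $\sum_qL_q=L$ form a basis of $\mathcal T_L$.*

*Proof.* We show that their overlap matrix with the elementary basis (1) is triangular. The use of leading terms follows the theory of subalgebra bases [12]. Duality with elementary symmetric polynomials also underlies the fusion basis of Ref. [9].

*Step 1: an ordering.* Assign to a monomial the weight

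$$(d_r,\dots,d_1,a_r,\dots,a_1),$$

where $d_q$ is its total degree in the coordinates $b_{q\lambda}$ of ring $q$, and $a_q$ is its degree in $u_q$. Order weights lexicographically. Let $\operatorname{in}F$ be the sum of the terms of $F$ of largest weight. Then $\operatorname{in}(FG)=\operatorname{in}F\,\operatorname{in}G$.

Inverting (3) gives

$$
\begin{aligned}
x_{qj}&=y_{qj}+(Z_{\ge q}-z_c),\\
y_{qj}&=c_qb_{q1}+\frac1{\sqrt{n_q}}\sum_{\lambda=2}^{n_q}\omega_q^{-(\lambda-1)j}b_{q\lambda}.
\end{aligned}\tag{9}
$$

Here $c_qb_{q1}=Z_q-Z_{\ge q}$, with $c_q>0$ for $q<r$. This term is absent for $q=r$. The remainder

$$Z_{\ge q}-z_c=\sum_{p<q}(Z_{>p}-Z_{\ge p})$$

involves only the $b_{p1}$ with $p<q$. It therefore has lower weight than every term of $y_{qj}$.

*Step 2: one ring.* Suppress $q$ and suppose $n\ge2$. Write $y_j=v\omega^j+\delta_j$ with $v=u/\sqrt n$. Expanding to first order in the $\delta_j$,

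$$\prod_j(t-y_j)=t^n-v^n-\sum_{\lambda=1}^nt^{n-\lambda}v^{\lambda-1}\sum_j\omega^{(\lambda-1)j}\delta_j+O(\delta^2).\tag{10}$$

For $\lambda<n$, the inner sum is a nonzero multiple of $b_\lambda$ whenever that coordinate exists. Comparing powers of $t$ gives

$$\operatorname{in}e_\lambda(y_q)\propto u_q^{\lambda-1}b_{q\lambda},\qquad1\le\lambda\le n_q,\quad(q,\lambda)\ne(r,1).\tag{11}$$

The symbol $\propto$ always denotes a nonzero constant. Equation (11) also holds for $n_q=1$, directly from (9).

*Step 3: all rings.* We have

$$e_k=\sum_{i_1+\dots+i_r=k}\ \prod_pe_{i_p}(x_p).$$

By (9), the ring degrees of a summand are lexicographically at most $(i_r,\dots,i_1)$. The part with exactly these degrees is $\prod_pe_{i_p}(y_p)$.

For $k=M_q+\lambda$, the largest choice fills all rings outside $q$ and takes $i_q=\lambda$. Therefore

$$\operatorname{in}e_{M_q+\lambda}\propto u_q^{\lambda-1}b_{q\lambda}\prod_{p>q}u_p^{n_p}.\tag{12}$$

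As $(q,\lambda)$ runs over the pairs in (11), $M_q+\lambda$ takes each value $2,\dots,N$ once.

A difference of two particle coordinates has leading part proportional to $u_q$, where $q$ is the larger of their ring indices. Counting pairs gives

$$\operatorname{in}\Delta^\epsilon\propto\prod_qu_q^{L_q^0}.\tag{13}$$

*Step 4: matching the labels.* By (1), a basis of $\mathcal T$ is

$$F=\Delta^\epsilon\prod_{(q,\lambda)\ne(r,1)}e_{M_q+\lambda}^{m_{q\lambda}},$$

where now $\lambda=n_q$ is included and all exponents are nonnegative. Replace the labels $m_{qn_q}$ by

$$k_q=m_{qn_q}+\sum_{p<q}\ \sum_{\lambda\le n_p}m_{p\lambda}.$$

Then $k_1=m_{1n_1}$ and $k_{q+1}-k_q-\mu_q=m_{q+1,n_{q+1}}$. This is a bijection onto the admissible labels. Equations (12) and (13) give

$$\operatorname{in}F_{k,m}\propto B_{k,m}.\tag{14}$$

Different labels give different monomials, since the exponents in (8) determine first $m$ and then $k$.

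*Step 5: triangularity.* Since $\mathcal SF=F$,

$$\langle\Psi_{k,m},F_{k',m'}\rangle=\langle B_{k,m},F_{k',m'}\rangle .$$

This is a positive multiple of the coefficient of $B_{k,m}$ in $F_{k',m'}$. By (14), it is nonzero for equal labels. For unequal labels it vanishes unless $B_{k,m}$ has strictly smaller weight than $B_{k',m'}$.

The $D(L)\times D(L)$ overlap matrix is thus triangular with nonzero diagonal, and the $\Psi_{k,m}$ form a basis. ∎

### C. Multiplicative vibrations: the exact number of factors

Consider next the functions

$$\Phi\,Q_{\lambda_1}^{m_1}\cdots Q_{\lambda_s}^{m_s},\tag{15}$$

with $\Phi$ given by (4). The isomer, the ring momenta, the $\lambda_i\ge2$ and the $m_i\ge0$ may all vary from one function to another. The RVM ansatz of Ref. [5] is the case $s=1$. Equation (1) shows that $s=N-1$ is enough for completeness.

**Theorem 2.** *For either statistics:*

*(a) Let $N=nh$ or $N=nh+1$, with $n\ge2$. Take $h$ rings of $n$ particles, with a central particle in the second case. Let $\Phi_{k_1\dots k_h}$ be the function (4) whose $h$ polygons have the momenta (6) with no phonons. Then*

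$$\Phi_{k_1\dots k_h}\prod_{\substack{2\le\lambda\le N\\ n\nmid\lambda}}Q_\lambda^{m_\lambda},\qquad0\le k_1\le\dots\le k_h,\quad m_\lambda\ge0,\tag{16}$$

*is a basis of $\mathcal T$.*

*(b) The functions (15) span $\mathcal T_L$ for every $L$ if and only if*

$$s\ge\lceil N/2\rceil-1 .\tag{17}$$

*For smaller $s$, the dimension of their span divided by $D(L)$ tends to zero as $L\to\infty$.*

*(c) Fix $s$, and let $N\to\infty$ with $(L-L_0)/N^2\to a\ge1$. The same ratio is at most $e^{-0.06N}$ for all large $N$.*

Part (c) covers the angular momenta of the Laughlin states at fillings $1/2,1/3,1/4,\dots$.

*Proof of (a).* We use an orthogonal decomposition of Fischer's type [13]. Let $X$ be the set of configurations on which all coordinates (3) vanish except the $u_q$ of the $h$ polygons.

On $X$, we have $Q_\lambda=0$ if $n\nmid\lambda$. The remaining generators restrict to

$$Q_{ni}\propto\sum_qu_q^{ni},\qquad1\le i\le h,$$

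and these are algebraically independent. Also, $\Delta$ does not vanish identically on $X$. By (1), the TI states that vanish on $X$ are therefore exactly

$$\mathcal I=\sum_{\substack{2\le\lambda\le N\\ n\nmid\lambda}}Q_\lambda\mathcal T .$$

Let $\mathcal U$ be the span of all functions (4) for this isomer. A state $F\in\mathcal T$ is orthogonal to $\mathcal U$ exactly when it contains no monomial in the $h$ polygon coordinates alone. This is the condition $F|_X=0$. Hence, in every degree,

$$\mathcal T_L=\mathcal U_L\oplus\mathcal I_L.\tag{18}$$

Induction on $L$ now shows that $\mathcal T$ is spanned by $\mathcal U$ times monomials in the $Q_\lambda$ appearing in (16).

By (18), the dimensions of the $\mathcal U_L$ have generating function

$$\xi^{L_0}\prod_{i=1}^h(1-\xi^{ni})^{-1}.$$

This also counts the functions $\Phi_{k_1\dots k_h}$ with ordered labels. They are independent by Theorem 1, so they form a basis of $\mathcal U$.

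Thus the functions (16) span $\mathcal T$. Their generating function is $\xi^{L_0}\prod_{\lambda=2}^N(1-\xi^\lambda)^{-1}$, which is that of $\mathcal T$. They are therefore a basis.

*Proof of (b).* Take $n=2$ in (a). Only the odd multipoles $3\le\lambda\le N$ occur, and there are $\lceil N/2\rceil-1$ of them. This proves sufficiency.

For necessity, count the functions (15) of degree $L$. Each vibrational factor has at most

$$1+\sum_{\lambda=2}^LL/\lambda\le1+L\ln L$$

choices. There are at most $2^{N-1}$ isomers, each with at most $\lfloor N/2\rfloor$ rotating rings. Once the vibrations are chosen, the sum of the ring momenta is fixed. The number of functions is thus at most

$$2^{N-1}(L+1)^{\lfloor N/2\rfloor-1}(1+L\ln L)^s.\tag{19}$$

If (17) fails, this is $O(L^{N-3}\ln^sL)$, which is $o(D(L))$ by (2).

*Proof of (c).* Put $\ell=L-L_0$. Multiplication by a product of powers of $Q_2$ and $Q_3$ shows that $D(L)\ge D(L')$ for $L'\le L-2$. The sum of these $D(L')$ counts the partitions of $\ell-2$ into at most $N$ parts. Each such partition has at most $N!$ orderings, so

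$$D(L)\ge\frac1{(\ell-1)N!}\binom{\ell+N-3}{N-1}=e^{N(2+\ln a)+o(N)}.\tag{20}$$

A function (4) is determined up to sign by the multiset of pairs $(n_q,L_q)$. By (5), the number of nonzero ones of degree at most $L$ is bounded, for any $0<\xi,\zeta<1$, by

$$\frac{\xi^{-L}\zeta^{-N}}{1-\zeta}\prod_{n\ge2}\prod_{k\ge0}(1-\zeta^n\xi^{nk})^{-1}.\tag{21}$$

Choose $\xi=e^{-1/(3aN)}$ and $\zeta=1/(3\sqrt a)$. The factors with $k=0$ contribute a constant. For the others, use $-\ln(1-w)\le9w/8$ for $0\le w\le1/9$, and $\sum_{k\ge1}\xi^{nk}\le3aN/n$. Their logarithms sum to at most

$$\frac98\cdot3aN\cdot\frac{\zeta^2}{2(1-\zeta)}\le\frac N3 .$$

Since $L\le(3a/2+o(1))N^2$, the logarithm of (21) is at most

$$N\left(\tfrac12+\tfrac13+\ln3+\tfrac12\ln a\right)+o(N).$$

The vibrational factors add only $O(\ln N)$. Because $5/6+\ln3<1.932$, comparison with (20) proves (c). ∎

### D. Truncation in the phonon number

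Consider the Coulomb interaction

$$U=\sum_{i<j}|z_i-z_j|^{-1}.$$

The classical molecules minimize $U$ on the sphere

$$\mathbb S=\Big\{z:\ \sum_iz_i=0,\ \sum_i|z_i|^2=1\Big\}.$$

We use the following condition.

**(ND)** At every global minimum of $U$ on $\mathbb S$, the Hessian is positive definite transverse to rigid rotations.

For $N=3$, (ND) is verified in Sec. III A. For $4\le N\le7$, it follows from the computer-assisted proof of Moczurad and Zgliczyński [14]. The critical points of $U$ on $\mathbb S$ are the planar central configurations of $N$ equal masses. Those authors list all of them. Their interval test certifies that at each one the equilibrium equations have an invertible Jacobian once translations and rotations are removed. For $N\ge8$, we take (ND) as a hypothesis.

Under (ND), there are finitely many minima $Z^1,\dots,Z^p$ up to rotation, with permuted copies included. For each, put $u_\sigma=\sum_i\bar Z_i^\sigma z_i$. Complete it to unitary TI coordinates $(u_\sigma,b_\sigma)$, with $b_\sigma\in\mathbb C^{N-2}$.

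The monomial $u_\sigma^{L-|\alpha|}b_\sigma^\alpha$ has $|\alpha|$ phonons. Define the $K$-phonon space

$$\mathcal V_K=\operatorname{span}\left\{\mathcal S\big(u_\sigma^{L-|\alpha|}b_\sigma^\alpha\big):\ 1\le\sigma\le p,\ |\alpha|\le\min(K,L)\right\}.\tag{22}$$

Its dimension is at most $p\binom{K+N-2}{N-2}$, for every $L$.

**Theorem 3.** *Assume (ND) and fix $J\ge1$. Let $E_J$ be the $J$th lowest Coulomb energy in $\mathcal T_L$, counted with multiplicity, and let $\psi_J$ be a normalized eigenstate. Let $E_J^{(K)}$ be the $J$th variational energy in $\mathcal V_K$. There are constants $c>0$, $C$ and $K_1$, depending only on $N$ and $J$, such that*

$$\operatorname{dist}(\psi_J,\mathcal V_K)^2\le Ce^{-cK},\qquad0\le E_J^{(K)}-E_J\le CL^{-3/2}e^{-cK}\tag{23}$$

*for all $K\ge K_1$ and all $L\ge1$ with $D(L)\ge J$.*

The proof is in the Appendix. The angular momentum need not be magic.

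The lowest classical configurations are $(N)$ for $N\le5$ and $(1,N-1)$ for $N=6,7$ [14,15]. For these geometries, (22) is simply a truncation of the basis of Theorem 1.

**Proposition.** *If the minimum is $(N)$ or $(1,N-1)$, a basis of $\mathcal V_K$ consists of the $\Psi_{k,m}\in\mathcal T_L$ for which $B_{k,m}$ has degree at most $K$ in the coordinates other than $u_r$.*

*Proof.* We first check that (12) and (13) give the terms of highest degree in $u_r$ alone. For $\Delta$, this holds because it is nonzero at the molecular configuration. For the $e_k$ of the isomer $(N)$, it follows from (10).

For $(1,N-1)$, put $n=N-1$ and let $x_0\propto b_{11}$ be the central coordinate. To first order in the phonons,

$$\prod_i(t-x_i)=t(t^n-v^n)+x_0v^n-\sqrt n\sum_{\lambda=2}^{n-1}t^{N-\lambda}v^{\lambda-1}b_{2\lambda},$$

which gives the same conclusion.

Thus $F_{k,m}$ is a multiple of $B_{k,m}$ plus terms with more phonons. If $B_{k,m}$ has more than $K$ phonons, then $F_{k,m}\perp\mathcal V_K$. So $\dim\mathcal V_K$ is at most the number of remaining labels. The corresponding $\Psi_{k,m}$ lie in $\mathcal V_K$ and are independent. ∎

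## III. MOLECULAR DESCRIPTION OF LLL SPECTRA

### A. Three particles

For the triangle, write $u=b_{13}$ and $b=b_{12}$. A transposition exchanges them, and $Q_2=2ub$. Theorem 1 and Theorem 2(a) with $n=3$ both give

$$(ub)^m\left[u^{L_0+3k}+(-1)^\epsilon b^{L_0+3k}\right],\qquad k,m\ge0 .$$

These are Laughlin's three-electron states [16] and their bosonic counterparts [5].

On $\mathbb S$, the three squared distances sum to $3$. The function $y^{-1/2}$ has positive second derivative, so $U$ is minimal exactly when they are equal. Near an equilateral triangle, two of the squared distances are local shape coordinates. This proves (ND).

### B. Four particles

Theorem 2(a) gives the basis

$$\Phi_{k_1k_2}(2,2)\,Q_3^m,\qquad L-L_0=2(k_1+k_2)+3m,\quad0\le k_1\le k_2 .$$

One isomer and one multipole therefore suffice at every $L$.

For electrons with $L=18$, the values $m=0,2,4$ give $4+2+1=7$ functions. For $L=30$, one obtains $7+5+4+2+1=19$. Both dimensions agree with Ref. [5].

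That reference used only the isomers $(4)$ and $(1,3)$. With one vibrational factor, they supply at most $2(1+L\ln L)$ functions, whereas $D(L)\sim L^2/48$. The isomer $(2,2)$ is therefore indispensable for the one-factor ansatz at large $L$.

### C. Five particles

By (19), all isomers together supply only $O(L^2\ln L)$ functions with one vibrational factor, whereas $D(L)\sim L^3/720$. This does not contradict the tables of Ref. [5], which stop at $L=12$ for five particles.

Two factors restore completeness, through the basis

$$\Phi_{k_1k_2}(1,2,2)\,Q_3^{m_3}Q_5^{m_5}.$$

To illustrate Theorem 1, take five bosons with $L=8$, the sector of the Moore–Read state. For the isomer $(2,3)$, the admissible monomials are

$$u_1^2u_2^6,\qquad b_{11}^2u_2^6,\qquad b_{22}u_2^7,\qquad b_{11}b_{22}^2u_2^5,\qquad b_{22}^4u_2^4 .$$

They are the leading monomials of $e_3e_5$, $e_4^2$, $e_2e_3^2$, $e_2^2e_4$ and $e_2^4$, respectively. Their symmetrizations span this five-dimensional sector, for which Ref. [5] used three isomers.

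## IV. SUMMARY AND DISCUSSION

The TI subspace of the LLL has an exact molecular basis for every $N$ and $L$ and both statistics. With vibrations excited in the molecular frame, any isomer provides such a basis, and the inequalities (7) remove all redundancy. With multiplicative vibrations, exactly $\lceil N/2\rceil-1$ factors are needed. Any fixed number of factors spans an exponentially small fraction of the space at the Laughlin fillings as $N$ grows.

Since every isomer is complete, the mere existence of a molecular expansion says nothing about the geometry of a state. The rate of convergence does distinguish geometries. Under (ND), an expansion about the classical minima reaches a given accuracy with a number of phonons independent of $L$. An expansion about any other fixed configuration needs a number proportional to $L$, as shown at the end of the Appendix.

Theorems 1 and 2 are unconditional and independent of the interaction. Theorem 3 concerns Coulomb repulsion at fixed $N$. It does not cover the contact interaction or the thermodynamic limit.

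## APPENDIX: CONVERGENCE IN THE MOLECULAR BASIS

Exponential decay of an excitation number has been proved for weakly interacting Bose gases [17]. Here $L$ plays the part of the particle number, and we must handle several wells and a singular potential. The iteration in part 3 is a discrete form of Widman's hole-filling argument [18].

All constants below are independent of $K$ and $L$. The values of $C$ and $c$ may change between lines.

### 1. Reduction to the sphere

Put $d=N-2$. Let $\mathcal P$ be the space of all homogeneous TI polynomials of degree $L$, with no permutation symmetry imposed. On $\mathcal P$, the LLL scalar product is proportional to that of $L^2(\mathbb S)$ with normalized measure. We use the latter from now on.

Set $W=U-\min_{\mathbb S}U$. This function is nonnegative and integrable on $\mathbb S$. Let $T$ be multiplication by $W$ followed by projection onto $\mathcal P$. Radial integration gives

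$$E_J=\gamma_L\big(\min_{\mathbb S}U+\tau_J\big),\qquad\gamma_L=\frac{\Gamma(L+d+1/2)}{\Gamma(L+d+1)}\le CL^{-1/2},\tag{A1}$$

where $\tau_J$ is the $J$th eigenvalue of $T$ on $\mathcal T_L$.

Let $\mathcal W_K\subset\mathcal P$ be the span in (22) without $\mathcal S$, and let $\Pi_K$ be its orthogonal projector. Both $T$ and $\Pi_K$ commute with permutations, and $\mathcal V_K=\mathcal W_K\cap\mathcal T_L$.

Put $t_\sigma=|b_\sigma|^2=1-|u_\sigma|^2$. We record three facts, suppressing $\sigma$ where possible.

**(i) Distribution of $t$.** The sphere measure gives $t$ a density proportional to $t^{d-1}$. In a state with exactly $n$ phonons about $Z^\sigma$, the density is therefore proportional to $t^{n+d-1}(1-t)^{L-n}$. Different phonon numbers are orthogonal on each level set of $t$.

The beta integral, the beta–binomial identity and Markov's inequality give

$$\langle t^2\rangle^{1/2}\le\frac{n+d+1}{L+d+1},\tag{A2}$$

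$$\Pr(t<t_0)=\Pr\big[\operatorname{Bin}(L+d,t_0)\ge n+d\big]\le\frac{(L+d)t_0}{n+d}.\tag{A3}$$

**(ii) Shape of the wells.** Condition (ND) and compactness give

$$W\ge c_0\min_\sigma t_\sigma,\qquad c_0>0.\tag{A4}$$

Near a minimum, $W$ is a real-analytic function of $\beta=b\bar u/|u|$, with $|\beta|^2=t$. Its Taylor series starts at degree two. For some $A$, the absolute values of the terms of degree $m$ sum to at most $C(A\sqrt t)^m$.

Choose $\rho>0$ so that the caps $\{t_\sigma\le\rho\}$ are disjoint and $A\sqrt\rho\le1/4$. Let $W_k$ collect the terms that acquire the phase $e^{ik\theta}$ under $b\mapsto e^{i\theta}b$. These have degree at least $\max(2,|k|)$. On each cap, therefore,

$$|W_k|\le Ct\,4^{-|k|},\qquad W\le Ct.\tag{A5}$$

**(iii) Tails.** Put $G=\binom{L+d}d$. The squared moduli of the normalized $n$-phonon monomials sum to

$$G\binom Lnt^n(1-t)^{L-n}.$$

Thus $|f|\le G^{1/2}\|f\|$ for every $f\in\mathcal P$.

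Set $\delta=\rho/50$. If $g_\sigma$ has at most $\delta L$ phonons about $Z^\sigma$, the Chernoff bound $\Pr[\operatorname{Bin}(L,t)\le tL/2]\le e^{-tL/8}$ gives

$$|g_\sigma|\le G^{1/2}e^{-\rho L/16}\|g_\sigma\|\qquad\text{on }\{t_\sigma\ge\rho\}.\tag{A6}$$

Functions belonging to different wells consequently have exponentially small overlaps. For large $L$ and $n\le\delta L$, each $g\in\mathcal W_n$ thus has a decomposition

$$g=\sum_\sigma g_\sigma,\qquad\sum_\sigma\|g_\sigma\|^2\le2\|g\|^2,\tag{A7}$$

where $g_\sigma$ has at most $n$ phonons about $Z^\sigma$.

### 2. Bounds on matrix elements

**Lemma.** *For large $L$, let $0\le n\le K\le\delta L$. If $g\in\mathcal W_n$ and $f\in\mathcal P$ is orthogonal to $\mathcal W_K$, then*

$$\langle f,Wf\rangle\ge c_1\frac{K+1}L\|f\|^2,\tag{A8}$$

$$|\langle f,Wg\rangle|\le C\frac{n+1}L\,4^{n-K}\|f\|\,\|g\|,\tag{A9}$$

$$\langle g,Wg\rangle\le C\frac{n+1}L\|g\|^2,\tag{A10}$$

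*with $c_1>0$.*

*Proof.* About every well, $f$ contains only phonon numbers greater than $K$. Take $t_0=(K+1)/[2p(L+d)]$. By (A3), at most half the weight of $f$ lies in the union of the sets $\{t_\sigma<t_0\}$. Equation (A4) then gives (A8).

For (A9), it suffices by (A7) to treat $g=g_\sigma$. Decompose $f=\sum_{i>K}f_i$ and $g=\sum_{j\le n}g_j$ by phonon number about $Z^\sigma$. In the integral of $\bar f_iWg_j$ over the cap, only $W_{i-j}$ survives the phase integration. By (A2) and (A5), this integral is bounded in modulus by

$$C\,4^{j-i}\|f_i\|\,\|tg_j\|\le C\frac{n+1}L\,4^{j-i}\|f\|\,\|g\|.$$

Summing the two geometric series gives the required bound inside the cap.

Outside the cap, (A6) bounds the integral by

$$\|W\|_{L^1}\,Ge^{-\rho L/16}\|f\|\,\|g\|.$$

Since $4^K\le e^{\rho L/32}$ and $G$ is polynomial in $L$, this is at most $CL^{-1}4^{-K}\|f\|\,\|g\|$. This proves (A9).

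Finally, $W\ge0$ implies $\langle g,Wg\rangle\le p\sum_\sigma\langle g_\sigma,Wg_\sigma\rangle$. Use (A2) and (A5) inside each cap, and (A6) outside. Together with (A7), this gives (A10). ∎

### 3. Convergence of the eigenstates

We first show that, for large $L$,

$$\tau_J\le\Lambda/L\tag{A11}$$

with $\Lambda$ independent of $L$.

Since $Z^1\ne0$, some $Q_\kappa$ with $2\le\kappa\le N$ is nonzero at $Z^1$. It therefore contains the monomial $u_1^\kappa$. By (2), each residue class modulo $\kappa$ contains a degree $L'$ with $D(L')\ge J$. Fix one in each class, and let $n_0$ be the largest.

For large $L\equiv L'\pmod\kappa$, every nonzero element of $Q_\kappa^{(L-L')/\kappa}\mathcal T_{L'}$ has a term with at most $L'$ phonons about $Z^1$. Hence $\Pi_{n_0}$ is injective on this space, and $\dim\mathcal V_{n_0}\ge J$. The min–max principle and (A10) give (A11).

Now let $\psi$ be a normalized eigenstate of $T$ with eigenvalue $\tau\le\Lambda/L$. With $\Pi_{-1}=0$, define

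$$
\begin{aligned}
\phi_n&=(\Pi_n-\Pi_{n-1})\psi, & f_K&=(1-\Pi_K)\psi,\\
a_K&=\|f_K\|^2, & s_K&=\sum_{n\le K}4^{n-K}\|\phi_n\|^2 .
\end{aligned}
$$

Take the scalar product of $T\psi=\tau\psi$ with $f_K$. For $K\le\delta L$, (A9) and the Cauchy–Schwarz inequality give

$$\langle f_K,Wf_K\rangle-\tau a_K=-\sum_{n\le K}\langle f_K,W\phi_n\rangle\le C\frac{K+1}L\sqrt{a_Ks_K}.\tag{A12}$$

Choose $K_0$ with $c_1(K_0+1)\ge2\Lambda$. For $K_0\le K\le\delta L$, (A8) bounds the left side of (A12) below by $c_1(K+1)a_K/(2L)$. Therefore $a_K\le C_2s_K$ for a constant $C_2$.

The definitions give

$$a_{K+1}=a_K-\|\phi_{K+1}\|^2,\qquad s_{K+1}=\tfrac14s_K+\|\phi_{K+1}\|^2 .$$

Adding these identities,

$$a_{K+1}+s_{K+1}=a_K+\tfrac14s_K\le\left(1-\frac3{4(1+C_2)}\right)(a_K+s_K).$$

Since $a_{K_0}+s_{K_0}\le1$, the sum decays geometrically. Insert this decay in (A12), and absorb the factor $K+1$ by decreasing $c$. For $K_0\le K\le\delta L$, we obtain

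$$\|f_K\|^2\le Ce^{-cK},\qquad\langle f_K,Wf_K\rangle\le CL^{-1}e^{-cK}.\tag{A13}$$

### 4. Convergence of the energies

By the triangle inequality, (A13) holds, with a larger constant, for every unit vector $\psi$ in the span of the first $J$ eigenstates in $\mathcal T_L$.

The vector $\chi=(T-\tau_J)\psi$ lies in that span. It satisfies $\|\chi\|\le\Lambda/L$ and $\langle\psi,\chi\rangle\le0$. Hence

$$
\begin{aligned}
\langle\Pi_K\psi,(T-\tau_J)\Pi_K\psi\rangle
&=\langle\psi,\chi\rangle-2\operatorname{Re}\langle f_K,(1-\Pi_K)\chi\rangle+\langle f_K,(T-\tau_J)f_K\rangle\\
&\le CL^{-1}e^{-cK}.
\end{aligned}
$$

Once $K$ exceeds a fixed constant, $\|\Pi_K\psi\|^2\ge1/2$. The projected vectors then span a $J$-dimensional subspace of $\mathcal V_K$. The min–max principle and (A1) prove (23) for $L\ge L_*$ and $K_2\le K\le\delta L$, where $K_2$ and $L_*$ are constants with $\delta L_*\ge K_2+1$.

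For $\delta L<K<L$, both errors are no larger than their values at $\lfloor\delta L\rfloor$. Replacing $c$ by $c\delta$ gives (23) in this range. For $K\ge L$, we have $\mathcal V_K=\mathcal T_L$ and both errors vanish. Taking $K_1\ge\max(K_2,L_*)$ therefore also covers $L<L_*$. This proves Theorem 3. ∎

*Expansion about another configuration.* Suppose the phonon spaces are built on the permuted copies of a configuration that is not a global minimum. Choose disjoint caps around them on which $W\ge w_0>0$. Equations (A6) and (A7) still apply, for some $\delta'>0$. A normalized state with at most $\delta'L$ phonons is thus exponentially small outside these caps. By (A11), $\psi_J$ has weight at most $\Lambda/(w_0L)$ inside them. Its overlap with every such state is therefore $O(L^{-1/2})$.
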